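# The exact size of the largest induced tree in connected triangle-free graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** For all large $n$, every connected triangle-free graph on $n$ vertices contains an induced tree on $\lceil 2\sqrt n\,\rceil-1$ vertices. This is best possible, even for bipartite graphs, and it solves problems of Erdős, Saks and Sós and of Pultr exactly for large $n$. For every $m\ge4$, we also solve the corresponding problem for $K_m$-free graphs up to an additive constant.

## 1. Introduction

Let $t(G)$ be the maximum order of an induced tree in $G$. Let $t_m(n)$ be the minimum of $t(G)$ over connected $K_m$-free graphs on $n$ vertices, and $t_B(n)$ the minimum over connected bipartite ones. Erdős, Saks and Sós [3] posed the problem of estimating $t_m(n)$ in 1986, and Pultr asked about $t_B(n)$ (see [5]).

Matoušek and Šámal [5] proved $t_3(n)\ge e^{c\sqrt{\log n}}$ and gave the best known construction. A *chain* is a sequence of independent sets in which consecutive sets are completely joined, with no other edges. Let $B_t$ be the chain $V_1,\dots,V_t$ with $|V_i|=\min(i,t+1-i)$. It is bipartite, has $\lfloor (t+1)^2/4\rfloor$ vertices, and satisfies $t(B_t)=t$.

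Fox, Loh and Sudakov [4] proved $t_3(n)\ge\sqrt n$, and Pfender [6] improved this. The best previous bounds were
$$\tfrac12\big(1+\sqrt{8n-7}\big)\le t_3(n)\le t_B(n)\le\lceil2\sqrt n\,\rceil-1 .$$
These lower bounds find a tree through a prescribed vertex, and Pfender's bound is tight for that rooted problem. Fox, Loh and Sudakov noted that such an approach cannot close the gap, and wrote that they had no clear conjecture for the correct constant. For $m\ge4$, the best bounds, from [4] and [3] respectively, were
$$\frac{\log n}{4\log m}\le t_m(n)\le\frac{2\log(n-1)}{\log(m-2)}+2 .$$

**Theorem 1.** For all sufficiently large $t$, every connected triangle-free graph $G$ with $t(G)\le t$ has at most $\lfloor(t+1)^2/4\rfloor$ vertices, with equality only for $G=B_t$. Consequently, for all sufficiently large $n$,
$$t_3(n)=t_B(n)=\lceil2\sqrt n\,\rceil-1 .$$

Some restriction on $t$ is necessary: $K_{5,5}$ minus a perfect matching has ten vertices and $t(G)=5$ [6]. We do not compute a threshold.

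**Theorem 2.** For every $m\ge4$,
$$t_m(n)=\frac{2\log n}{\log(m-2)}+O_m(1).$$

Section 3 strengthens Pfender's inequality so that most kinds of vertices count twice. Section 4 shows that many large stars force an approximate cut vertex. Sections 5 and 6 use these tools to split an extremal graph into two almost extremal rooted halves. Section 7 obtains the exact result, and Section 8 proves Theorem 2.

## 2. Preliminaries

Until Section 8, all graphs are triangle-free. We identify vertex sets with induced subgraphs. Two sets are *anticomplete* if they are disjoint and no edge joins them. A *star* $(y,L)$ consists of a centre $y$ and a nonempty set of leaves $L\subseteq N(y)$. Put $\phi(a)=a(a+1)/2$.

A *branch* is a pair $(v,C)$, where $C$ is a connected set and $v\notin C$ has a neighbour in $C$. Its *value* $r(v,C)$ is the largest size of a set $T\subseteq C$ such that $T\cup\{v\}$ induces a tree. We call such a largest tree *optimal*. The *frontier* $N(v)\cap C$ has at most $r(v,C)$ vertices.

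We use four facts.

**(J)** If $A,B$ are anticomplete connected sets in any connected graph $G$, then $r(z,A)+r(z',B)<t(G)$ for some $z,z'$. Indeed, take the ends of the interior of a shortest $A$–$B$ path.

**(P)** (Pfender [6].) A branch $(v,C)$ of value $r$ has $|C|\le\phi(r)$. Equality holds only if $C$ is a chain with parts of sizes $r,r-1,\dots,1$, the first being the frontier. In particular, $r\ge\sqrt{|C|}$ and $r\ge\sqrt{2|C|}-1/2$.

**(H)** ([4, concluding Claim].) $r(v,C)\ge t(C)/2$.

**(W)** Given nonnegative vertex weights $w$ on a connected graph and a vertex $v$, some induced tree $T\ni v$ has $w(T-v)\ge(\sum_{u\ne v}w(u)^2)^{1/2}$.

Fact (W) follows by induction from Lemma 1 of [4], which reads as follows. Suppose a bipartite graph has sides $A,B$, and each $i\in B$ has a neighbour and a weight $\omega_i\ge0$. Then for some $A'\subseteq A$, the vertices of $B$ with exactly one neighbour in $A'$ satisfy $\sum\sqrt{\omega_i}\ge(\sum_B\omega_i)^{1/2}$. To obtain (W), take $A=N(v)$. Let $B$ consist of the components $D$ outside $N[v]$, weighted by $\sum_D w(u)^2$, and one element of weight $w(x)^2$ attached to each $x\in A$.

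By (W), any three vertices of a connected graph lie in an induced tree, a fact due to Derhy and Picouleau [2].

**Lemma 3.** Let $Z\subseteq U$ be connected sets, and let $(y,L)$ be a star in $U$ with $L$ anticomplete to $Z$. Then there are a connected set $Z'$ with $Z\subseteq Z'\subseteq U$, a vertex $z\in Z'\setminus Z$, and at least $|L|/2$ vertices of $L\setminus Z'$ whose only neighbour in $Z'$ is $z$.

*Proof.* Take a shortest path $z_0\dots z_l$ in $U$ from $Z$ to $y=z_l$. Only $z_{l-2}$ and $z_l$ can have neighbours in $L$. If $z_{l-2}$ is adjacent to at least half of $L$, add the path up to $z_{l-2}$ to $Z$. Otherwise add the whole path and use the remaining leaves. ∎

## 3. A stronger rooted inequality

Discarding vertices that have no private component is an idea from [4, 6]. We turn it into a schedule.

**Lemma 4.** Let $(v,C)$ have value $r$ and frontier $L$, and let $\mathcal D$ be the set of components of $C-L$. One can assign to each $D\in\mathcal D$ an adjacent *owner* $x_D\in L$, and choose $\mathcal D^*\subseteq\mathcal D$, so that the values $a_D=r(x_D,D)$ satisfy
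$$\sum_{\mathcal D^*}a_D\le r-1,\qquad \sum_{\mathcal D^*}\phi(a_D)+2\sum_{\mathcal D\setminus\mathcal D^*}\phi(a_D)\le\phi(r-1).$$

*Proof.* Assume $\mathcal D\neq\emptyset$. We proceed in rounds. Initially all of $L$ is alive and all components are unfinished. A component is *private* to $x$ if $x$ is its only alive neighbour.

Before each round, kill vertices with no unfinished private component, one at a time, until no such vertex is alive. Each alive vertex that is not already working then chooses an unfinished private component $D$ and becomes its owner. It works on $D$ for $a_D$ rounds, after which $D$ is finished. An unfinished component always has an alive neighbour, so every component is eventually finished.

Let $\tau$ be the number of rounds. Choose $x^*$ working in the last round, and let $\mathcal D^*$ be the components it owns. Then $\tau=\sum_{\mathcal D^*}a_D\le r-1$. Let $f_j$ be the total value of the components that $x^*$ has started by round $j$.

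In round $j$, take $v$, the alive vertices, and optimal trees in all components that these vertices own so far. This is an induced tree, so
$$f_j+\sum_{D\notin\mathcal D^*\text{ in work in round }j}(a_D+1)\le r-1 .$$
Sum over $j$, using $\sum_jf_j=\frac12(\tau^2+\sum_{\mathcal D^*}a_D^2)$. We get
$$\tfrac12\sum_{\mathcal D^*}a_D^2+2\sum_{\mathcal D\setminus\mathcal D^*}\phi(a_D)\le\tau(r-1)-\tfrac12\tau^2\le\tfrac12(r-1)^2 .$$
Adding $\frac12\sum_{\mathcal D^*}a_D\le\frac12(r-1)$ completes the proof. ∎

To *expand* a branch is to replace it by its frontier and the branches $(x_D,D)$. Those with $D\in\mathcal D^*$ are *principal*.

Start with $(v,C)$, regarded as principal, and repeatedly expand principal branches, stopping wherever we wish. Let the expanded branches have values $r_1,\dots,r_p$ and frontiers $L_1,\dots,L_p$. These frontiers are disjoint; put $F=\sum|L_i|$. Let $\mathcal T$ consist of the sets of the unexpanded principal branches, and $\mathcal O$ of the sets of the non-principal ones. Iterating Lemma 4 gives
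$$p+\sum_{\mathcal T}a_D\le r,\qquad\sum_i r_i+\sum_{\mathcal T}\phi(a_D)+2\sum_{\mathcal O}\phi(a_D)\le\phi(r).\tag{1}$$
By (P) and $|L_i|\le r_i$, it follows that
$$2\,\big|C\setminus\textstyle\bigcup\mathcal T\big|\le\phi(r)-\sum_{\mathcal T}\phi(a_D)+\sum_i(2|L_i|-r_i),\tag{2}$$
$$2|C|\le\phi(r)+F+\sum_{\mathcal T}|D|.\tag{3}$$

## 4. Many stars force a cut

From now on we work with sequences of graphs and pass to subsequences freely.

A *star system* in a connected graph $H$ is a family of $K\to\infty$ stars $(y_i,L_i)$ with disjoint leaf sets, satisfying two conditions.

1. If the vertices of $L_i$ have weight $1/|L_i|$ and all other vertices have weight $0$, then every induced tree has weight $O(1)$.
2. Either **(I)** all $L_i$ have the same size $\nu$ and their union spans $O(K^2\nu)$ edges, or **(II)** their union is independent.

We use the theorem of Ajtai, Komlós and Szemerédi [1]: a triangle-free graph with $N$ vertices and average degree at most $d$, where $d\ge3$, has an independent set of size $\Omega(N\log d/d)$.

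**Lemma 5.** In a star system, a ball of fixed radius contains the centres of only $o(K)$ stars.

*Proof.* Say that $z$ *$(R,\theta)$-reaches* $i$ if some vertex within distance $R$ of $z$ has at least $\theta|L_i|$ neighbours in $L_i$. We prove by induction on $R$ that, for each fixed $\theta>0$, every vertex $(R,\theta)$-reaches $o(K)$ indices. For $R=0$ this holds because neighbourhoods have weight $O(1)$.

Suppose $z$ $(R,\theta)$-reaches $\Omega(K)$ indices. Discard those that it $(R-1,\theta/(2R))$-reaches, and the index with $z\in L_i$, if there is one. For each remaining $i$ there is a geodesic $z=u_i^0,\dots,u_i^R$ such that at least $\theta|L_i|/2$ vertices of $L_i$ lie off the path and have $u_i^R$ as their only neighbour on it. Let $P_i$ be this path without $z$.

Fix a large constant $k$. All but $o(K^2)$ pairs $i,j$ have the following properties.

* $P_i$ and $P_j$ are anticomplete. Indeed, if $u_i^a=u_j^b$ with $b\ge1$, or $u_i^au_j^b$ is an edge with $b\ge2$, then $u_i^a$ $(R-1,\theta)$-reaches $j$. The same holds with $i,j$ exchanged, and an edge $u_i^1u_j^1$ would form a triangle.
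* $P_i$ avoids $L_j$, and each of its vertices has fewer than $\theta|L_j|/(4kR)$ neighbours in $L_j$. This follows from disjointness of the leaf sets and the case $R=0$.

Choose $k$ of the remaining indices at random. With probability $1-o(1)$, all pairs among them have these properties. In case (I), with probability at least $1/2$ their leaves also span $O(k^2\nu)$ edges, with a constant independent of $k$.

The chosen paths and $z$ then form an induced tree. At least a $\theta/4$ fraction of each chosen $L_i$ lies outside this tree and has exactly one neighbour in it. In case (II), adding all these vertices gives a tree of weight $\Omega(k)$. In case (I), they contain an independent set of size $\Omega(\nu\log k)$, which gives weight $\Omega(\log k)$. For large $k$, both contradict condition 1. ∎

For fixed $R$, choose a maximal ordered set $Y$ of centres at pairwise distances greater than $2R$. Assign each vertex of $H$ to the first of its nearest members of $Y$. This partitions $H$ into connected *$R$-cells*. The cell of $y$ contains the ball of radius $R$ about $y$. Every centre in that cell is within distance $2R$ of $y$, so the cell contains the centres of $o(K)$ stars. Let $\Gamma$ be the graph obtained by contracting the cells.

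**Lemma 6.** If $H$ has a star system, then it has anticomplete connected sets $A,B$ with $|A|+|B|=(1-o(1))|H|$, each containing $\Omega(K)$ whole stars.

*Proof.* Use $2$-cells. Suppose $\Gamma$ has a subtree with $l\ge3$ leaves, and let $Z$ be the union of its internal cells. In each leaf cell, apply Lemma 3 to a star centred at the corresponding member of $Y$. By (W), the union of the resulting sets $Z'$ contains an induced tree through at least $\sqrt l$ of the vertices $z$. Adding their leaves gives weight at least $\sqrt l/2$. Hence $l=O(1)$.

Thus $\Gamma$ has bounded degree and boundedly many vertices of degree $1$. It also has boundedly many vertices of degree at least $3$. Otherwise, many of these would have disjoint closed neighbourhoods, and their stars would extend to a spanning tree with many leaves.

So some path of degree-$2$ cells contains the centres of $\Omega(K)$ stars. Divide it into four consecutive segments, each containing $\Omega(K)$ whole stars and therefore an unbounded number of cells. Choose cells $X,X'$ of size $o(|H|)$ in the second and fourth segments. Either $\Gamma-X$ or $\Gamma-X-X'$ has exactly two components, which contain the first and third segments respectively. They give $A$ and $B$. ∎

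## 5. An extremal graph has many large stars

Put $g=\lfloor t/2\rfloor$, $g'=\lceil t/2\rceil$ and
$$n_t=\phi(g)+\phi(g')=\lfloor(t+1)^2/4\rfloor.$$
Suppose Theorem 1 fails. After deleting non-cut vertices if necessary, we obtain connected graphs $G\ne B_t$ with
$$t\to\infty,\qquad t(G)\le t,\qquad n=|G|\in\{n_t,n_t+1\}.$$
We keep this sequence through Section 7.

Let $H\subseteq G$ be connected. Call $Z\subseteq H$ *rich* if some set of at most $t$ vertices of $H$ has $\Omega(t^2)$ neighbours in $Z$. Call it *poor* if every such set has $o(t^2)$ neighbours in $Z$. Along a subsequence, one of the two holds.

All degrees are less than $t$. So a rich set contains the disjoint leaf sets of $\Theta(t)$ stars of equal size $\Theta(t)$, and these form a star system of type (I). Lemma 6 gives:

**(R)** If $Z$ is rich in $H$, then $H$ has anticomplete connected sets $A,B$ that cover all but $o(t^2)$ vertices and each contain $\Omega(t^2)$ vertices of $Z$.

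**Proposition 7.** $V(G)$ is not poor.

*Proof.* Suppose it is. Expanding all principal branches in (3) gives, uniformly over all branches,
$$4|C|\le r(v,C)^2+\varepsilon t^2,\qquad\text{where }\varepsilon=o(1).\tag{4}$$
We shall find a star system whose leaves carry pendant subgraphs.

**Step 1: a path that cuts off many small components.** We use a version of Gyárfás's path argument. Start with a non-cut vertex $v_0$ and $C_0=G-v_0$. Given $(v_i,C_i)$ with value $r_i$ and frontier $L_i$, define for each component $D$ of $C_i-L_i$
$$a(D)=\min\{r(x,D):x\in L_i\text{ has a neighbour in }D\}.$$
If there is no component, stop. Otherwise let $C_{i+1}$ maximize $a$, and let $v_{i+1}\in L_i$ attain $a(C_{i+1})$. Let $\mathcal D_i$ be the set of the other components, and put $b_i=r_i-r_{i+1}\ge1$. The vertices $v_i$ form a path $P$, and $\sum b_i\le t$.

Lemma 4 gives $2\sum_{\text{all }D}a(D)^2\le r_i^2+\sum_{\mathcal D^*}a(D)^2\le r_i^2+r_ir_{i+1}$. Hence
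$$\sum_{\mathcal D_i}a(D)^2\le\tfrac12(r_i-r_{i+1})(r_i+2r_{i+1})\le\tfrac34(r_i^2-r_{i+1}^2).\tag{5}$$
Also, for each $x\in L_i$,
$$\sum_{D\in\mathcal D_i\text{ adjacent to }x}\sqrt{|D|}\le2b_i.\tag{6}$$
Indeed, if $x$ has a neighbour in $C_{i+1}$, the sum is at most $b_i$. In particular this holds for $v_{i+1}$. For any other $x$, a tree using both $x$ and $v_{i+1}$ shows that the components not adjacent to $v_{i+1}$ contribute at most $b_i$.

Call $D\in\bigcup\mathcal D_i$ *small* if $a(D)<\varepsilon^{1/4}t$. By (4) and (5), the other components have at most $(3/16+o(1))t^2$ vertices in total. Poorness gives $\sum|L_i|=o(t^2)$. So if $\mu_i$ is the total size of the small components in $\mathcal D_i$, then $\sum\mu_i\ge t^2/17$. Since $\mu_i\le\frac32b_it$ by (5), the indices with $\mu_i\ge b_it/40$ satisfy $\sum b_i=\Omega(t)$.

**Step 2: bushes.** Fix such an index. Repeatedly delete the vertex of $L_i$ whose private small components have least total size, together with those components. Here privacy refers to the remaining vertices of $L_i$. Let $\pi_j$ be this least size when $j$ vertices remain. Then
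$$\sum_j\pi_j=\mu_i,\qquad\pi_j\le4b_i^2,\qquad j\sqrt{\pi_j}\le t .$$
The second relation follows from (6). The third comes from the tree using all remaining vertices and their private components.

The terms with $j\le t/(400b_i)$ or $j>200t/b_i$ sum to at most $b_it/50$. So $\pi_j=\Omega(b_i^2)$ for some $j=\Theta(t/b_i)$. By (6), each of those $j$ vertices has a single private small component of size $\Omega(b_i^2)$. In particular $b_i=o(t)$. By (6) again, only $O(1)$ of these components are adjacent to $v_{i+1}$. The others are components of $G-N[P]$.

Round each $b_i$ down to a power of two. We have obtained a family of *bushes*. A bush of *scale* $b=o(t)$ consists of:

* a centre on $P$;
* $\Theta(t/b)$ neighbours of the centre outside $P$, called *tips*;
* for each tip, an adjacent component of $G-N[P]$ of size $\Omega(b^2)$, called its *piece*, which is adjacent to no other tip of this bush.

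All tips and pieces are distinct. We may assume that bushes of equal scale have equally many tips. Write the number of bushes of scale $b$ as $\beta_bt/b$. Then $\beta_b\le1$ and $\sum_b\beta_b=\Omega(1)$. We consider only scales that occur.

**Step 3: cleaning.** Fix a scale $b$ and a number $\lambda\ge1$. While some vertex of $N[P]$ is adjacent to at least $\lambda$ remaining pieces of scale $b$, choose one adjacent to the most. Give those pieces to that vertex and discard them.

For $d\in\{\lambda,2\lambda,4\lambda,\dots\}$, let $X$ be the set of vertices that receive at least $d$ and fewer than $2d$ pieces. Suppose they receive $u$ pieces in total, so that $|X|\le u/d$. By the greedy rule, each vertex of $X$ is adjacent to fewer than $2d$ of these pieces. Hence the pieces have on average at most two neighbours in $X$.

Keep each vertex of $X$ with probability $1/2$. By convexity, some outcome leaves at least $u/4$ of these pieces with exactly one kept neighbour. Apply (W) to $P$ together with the kept vertices, weighting each kept vertex by its number of such pieces. By Cauchy–Schwarz, some induced tree has weight at least $u/(4\sqrt{|X|})\ge\sqrt{du}/4$. Attaching trees in the pieces gives $t=\Omega(b\sqrt{du})$, so $u=O(t^2/(db^2))$.

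In total, $O(t^2/(\lambda b^2))$ pieces are discarded. Take $\lambda$ to be a large constant times $1/\beta_b$, so that at most a quarter of the pieces of scale $b$ are lost. Keep the bushes that retain at least half their pieces, trim them to equal size, and update $\beta_b$. All earlier properties persist, and every $z\in N[P]$ now satisfies:

* **(a)** $z$ is adjacent to $O(1/\beta_b)$ pieces of scale $b$;
* **(b)** $z$ is adjacent to $O(t/(\beta_bb))$ tips of scale $b$.

To see (b), consider the tips of scale $b$ adjacent to $z$. By (a) and Turán's theorem, we can select an $\Omega(\beta_b)$ fraction of them so that none is adjacent to another's piece. Only $O(t/b)$ of their pieces are adjacent to $z$, since trees in those pieces attach to $z$. The other pieces attach to $z$ through their tips, so there are only $O(t/b)$ of them too.

**Step 4: sampling.** Fix $K$. We choose $K$ bushes in one of two ways.

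*Case I: some $\beta_b=\Omega(1)$.* Choose $K$ distinct bushes of scale $b$ at random. By (b), their tips span $O(K^2t/b)$ edges in expectation.

*Case II: $\max\beta_b=o(1)$.* Associate with scale $b$ the interval $[b,b\beta_b^{-3}]$. The scales whose intervals contain a given point have total $\beta$ at most
$$\sum_{j\ge0}\min(\max_b\beta_b,\,2^{-j/3})=o(1).$$
So no $K$ points meet all the intervals, and therefore $K+1$ of them are disjoint. This gives scales $s_1<\dots<s_{K+1}\le t$ with $s_j/s_{j+1}\le\beta_{s_j}^3$.

Independently choose one random bush of each scale $s_1,\dots,s_K$. There are $O(t/s_{j+1})$ chosen tips of scale above $s_j$. By (b), they are adjacent to a fraction $O\big(s_j/(s_{j+1}\beta_{s_j}^2)\big)=o(1)$ of all tips of scale $s_j$. We will not use those tips as leaves.

In both cases, delete all neighbours of each chosen piece except its own tip. Let $H$ be the component containing $P$, which is intact. By (a), each vertex is deleted with probability $o(1)$. The bound is $O(Kb/t)$ in Case I and $O\big(\sum_js_j/(t\beta_{s_j}^2)\big)$ in Case II. The same bound holds for a tip conditioned on its bush being chosen.

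A component of $G-N[P]$ lies in $H$ whenever one fixed neighbour of it survives. Hence $\mathbb E|H|=n-o(n)$. By Markov's inequality, we can choose an outcome in which $|H|=n-o(n)$, each chosen bush has at least half of its tips still usable, and the edge bound holds in Case I. In Case I, trim the sets of usable tips to equal size.

In $H$, the piece of a usable tip has that tip as its only neighbour. So any induced tree can be modified to contain $\Omega(b)$ vertices in the piece of each usable tip of scale $b$ that it contains. This gives condition 1 for the stars formed by the usable tips. The constants in conditions 1 and 2 do not depend on $K$. Letting $K\to\infty$ sufficiently slowly, we obtain a star system.

Take $A,B$ from Lemma 6, and add to each the pieces of one star that it contains. They remain connected and anticomplete, and each contains an induced tree of order $\Omega(t)$. By (J) and (H), they have branch values $\alpha,\alpha'=\Omega(t)$ with $\alpha+\alpha'\le t$. Then (4) yields
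$$4n\le\alpha^2+\alpha'^2+o(t^2)\le(1-\Omega(1))t^2,$$
a contradiction. ∎

## 6. Two almost extremal halves

**Proposition 8.** Along a subsequence, $G$ has two branches with disjoint sets, each of size $t^2/8+o(t^2)$ and value $t/2+o(t)$.

*Proof.* Apply (R) to $V(G)$, and let $G_1$ consist of the resulting sets and a shortest path between them. A vertex $v_0$ of this path separates $G_1$ into two sides of size $\Omega(t^2)$.

Let $\pi(H)$ count the pairs of vertices lying in a common block of $H$. Over all subsequences and all connected $H\subseteq G_1$ with $|H|=n-o(t^2)$, minimize $\lim\pi(H)/t^4$. A diagonal argument shows that the infimum is attained.

Every block of this $H$ is poor. Otherwise, apply (R) to the block and reconnect $A$ and $B$ by a shortest path. This loses $o(t^2)$ vertices and reduces $\pi$ by $\Omega(t^4)$.

Using the block–cut tree, choose a block or single vertex $Z$ such that every component of $H-Z$ has at most $|H|/2$ vertices. Each such component has exactly one neighbour in $Z$. Let $D$ be a largest one, let $v$ be its neighbour, and write $|D|=x^2/2$. Then $x\le t/2+O(1)$.

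We also have $x=\Omega(t)$. Indeed, the components $C$ of $H-v_0$ satisfy $\sum\sqrt{|C|}\le t$. So each side of $v_0$ contains a component of size $\Omega(t^2)$, and one of these two components avoids $Z$.

For each component $C\ne D$ of $H-v$, expand from $(v,C)$, stopping at sets of size at most $x^2/2$. Every expanded set meets $Z$. By induction, its root and its frontier lie in $Z$. At most $t$ branches are expanded in total, so their frontiers have $o(t^2)$ vertices altogether.

A stopped set of value $a$ has size at most $\min(\phi(a),x^2/2)\le a(x+1)/2$. Moreover, $\sum_{C\ne D}r(v,C)\le t-x$ by (P). Summing (3) and using (1), we get
$$\frac{t^2}2-o(t^2)=2|H|\le x^2+\frac{(t-x)^2}2+\frac{(t-x)x}2+o(t^2).$$
Thus $x(t/2-x)\le o(t^2)$, and so $x=t/2+o(t)$.

The other components now have total size $t^2/8+o(t^2)$ and total value at most $t/2+o(t)$. By (P), one of them has value $t/2+o(t)$, and the rest have total size $o(t^2)$. This also forces $r(v,D)=t/2+o(t)$. ∎

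## 7. Proof of Theorem 1

Fix a sufficiently small absolute constant $\eta>0$. Constants in the terms $O(\eta)$ and $O(\eta^2)$ below are absolute. Put
$$\rho=(\tfrac12-\eta-\eta^2)t,\qquad e=t-2\rho=2(\eta+\eta^2)t,\qquad\kappa=\lceil2/\eta^2\rceil .$$

### Step 1: small sets of large value

Take either branch $(v,C)$ of Proposition 8, with value $r$. Expand it, stopping at values at most $(\frac12-\eta)t$. By Lemma 4, each expanded branch has at most one expanded child. So the roots form a path, and the successive frontiers have sizes at most $r,r-1,\dots,r-p+1$. Hence $p\le\eta t+o(t)$ and $F\le\phi(r)-\phi(r-p)$.

By (3), (1) and (P),
$$\phi(r)-F-o(t^2)\le\sum_{\mathcal T}\phi(a_D)\le\min\Big\{\phi(r-p),\ \tfrac12(r-p)\big((\tfrac12-\eta)t+1\big)\Big\}.$$
It follows that $p=\eta t+o(t)$ and $F=\phi(r)-\phi(r-p)-o(t^2)$. Thus all but $o(t)$ frontiers have size at least $(\frac12-\eta-o(1))t$.

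Each root and its frontier form a star. Group these stars into *runs* of $\kappa$ consecutive stars, discarding any run that is incomplete or contains an exceptional frontier. The two branches together retain $(2\eta-o(1))t$ stars with disjoint leaf sets. We identify a run with its vertex set.

Every branch $(z,M)$ on a run $M$ satisfies
$$r(z,M)\ge\rho.\tag{7}$$
To see this, let $Z$ consist of $z$, one neighbour of $z$ in $M$, and the $\kappa$ centres. This set is connected and dominates $M$. Assign each vertex of $M\setminus Z$ to a neighbour in $Z$ that is closest to $z$ within $Z$. Some $u\in Z$ receives at least $(|M|-\kappa-1)/(\kappa+2)\ge\rho$ vertices. Together with a shortest $z$–$u$ path in $Z$, they induce a tree.

### Step 2: the cells form a path

Trimmed to equal size, the retained stars form a star system of type (I). Form its $(\kappa+1)$-cells. Each cell contains a whole run together with that run's neighbourhood, and contains only $o(t)$ centres.

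No cell has three neighbouring cells. Otherwise, extend it into each of the three by a shortest path ending next to a run. An induced tree through the three ends, together with (7), gives $t\ge3\rho$, which is false.

Nor is $\Gamma$ a cycle. If it were, some cell would have $o(t^2)$ vertices and a connected complement. Applying (J) to that complement and a run in the cell would give $t\ge\rho+t/\sqrt2-o(t)$.

So the cells form a path $X_1,\dots,X_\ell$. Let $M,M'$ be runs with $N[M]\subseteq X_1$ and $N[M']\subseteq X_\ell$. The set $U=X_2\cup\dots\cup X_{\ell-1}$ is connected and anticomplete to $M\cup M'$.

**(T)** If a connected set $Z$ contains $M\cup M'$, and $(y,L)$ is a star in $U$ with $L$ anticomplete to $Z$, then $|L|\le2e$.

Indeed, let $Q'$ be the interior of a shortest $M$–$M'$ path in $Z$. It meets $U$. Apply Lemma 3 to $Q'\subseteq Q'\cup U$, and take an induced tree in $Z'$ through $z$ and both ends of $Q'$. Adding the leaves and optimal trees in $M$ and $M'$ gives $2\rho+|L|/2\le t$.

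### Step 3: layers

Let $h(u)$ be the distance from $X_1$ to $u$, and let $Q=q_0\dots q_d$ be a shortest $X_1$–$X_\ell$ path. For $1\le j\le d$, let $C_j$ be the component of $\{u:h(u)\ge j\}$ containing $X_\ell$, and put $A_j=G-C_j$. Then $A_j$ is connected and anticomplete to $C_{j+1}$.

Put $a_j=r(q_j,A_j)$ and $c_j=r(q_{j-1},C_j)$. Wherever these are defined,
$$a_j,c_j\ge\rho,\qquad a_{j+1}\ge a_j+1,\qquad c_j\ge c_{j+1}+1,\qquad a_j+c_{j+1}\le t-1.\tag{8}$$
In particular $d\le e+1$.

For $2\le j\le d-2$, let $W_j=N(q_{j-1})\cap N(q_{j+1})$. Then $W_j\subseteq C_j\setminus C_{j+1}$ and $|W_j|\le c_j\le t-\rho$.

**(S)** If $(y,L)$ is a star in $U$ with $L$ anticomplete to $X_1\cup X_\ell$, then all but $7e$ vertices of $L$ lie in $\bigcup W_j$.

To prove this, put $Z=X_1\cup Q\cup X_\ell$. By (T), at most $2e$ leaves have no neighbour in $Z$. For each $1\le j<d$, at most $e$ leaves have $q_j$ as their only neighbour in $Z$, since they can all be added to a tree joining optimal trees in $M$ and $M'$ through $Z$. At most five $q_j$ have neighbours in $L$, because $Q$ is a geodesic. Finally, a leaf with two neighbours on $Q$ belongs to some $W_j$.

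All but $o(t)$ of the retained stars satisfy the hypothesis of (S). Hence $\sum|W_j|\ge(1-O(\eta))\eta t^2$. Comparing this with the upper bounds on $d$ and $|W_j|$, we obtain
$$d=(2\eta+O(\eta^2))t,\qquad |W_j|>\rho/10\ \text{ for all but }O(\eta^2)t\text{ indices }j.\tag{9}$$
Now (8) gives $a_j=(\frac12-\eta+O(\eta^2))t+j$. Let $k$ be the largest index with $a_k\le g$. Both $k$ and $d-k$ equal $(\eta+O(\eta^2))t$.

### Step 4: $c_k\le g'$

Suppose $c_k\ge g'+1$. Since also $a_{k+1}\ge g+1$, (8) gives $a_{k-1}\le g-2$ and $c_{k+2}\le g'-2$. We show that this deficit grows exponentially as we move away from $k$.

For $1\le s\le\eta t/2$, put
$$R_s=C_{k-s}\setminus C_{k+s+1},\qquad u_s=t-a_{k-s}-c_{k+s+1},\qquad w_s=\frac1\rho\sum_{|j-k|\le s}|W_j|.$$
By (8), $u_s\ge2s+2$. By (P) and $n\ge\phi(g)+\phi(g')$,
$$|R_s|\ge\phi(g)-\phi(a_{k-s})+\phi(g')-\phi(c_{k+s+1})\ge\rho u_s.\tag{10}$$

Let $s_0\ge1$ be least such that $|W_l|>\rho/10$ for some $l$ with $|l-k|<s_0$. By (9), $s_0=O(\eta^2)t$. Since $|W_j|\le1.01\rho$, we have $w_1\le3.03$. If $s_0\ge2$, then $w_{s_0}\le4.04+0.1(2s_0-3)$. In either case,
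$$w_{s_0}\le0.8\,u_{s_0}.\tag{11}$$

*For $s\ge s_0$, the set $R_s$ is connected.* Each of its components has a neighbour in $C_{k+s+1}$, because $C_{k-s}$ is connected. Each has a neighbour in $A_{k-s}$, because $A_{k+s+1}$ is connected. One component contains $W_l$. Any other, together with $A_{k-s}\cup C_{k+s+1}$, would form a connected set anticomplete to $W_l$. This contradicts (T).

For $s\ge s_0$, write $q=q_{k+s+1}$, $E=C_{k+s+2}$ and $c=r(q,E)=c_{k+s+2}$. Consider the branch
$$(q_{k-s-1},\ R_s\cup\{q\}\cup E).$$
Its value $r$ is at most $t-1-a_{k-s-1}$. So $r\le t-\rho$ and $r-c\le u_{s+1}-1$.

Expand all principal branches except $(q,E)$. Within our branch, $q$ is the only neighbour of $E$. Every branch containing $E$ that arises therefore has value at least $c$, and it is principal because $2\phi(c)>\phi(r)$. Thus $\mathcal T=\{E\}$, and $p\le u_{s+1}$ by (1).

The frontier containing $q$ satisfies $r_i\ge|L_i|+c$. Also $F\le\rho w_s+1+7ep$ by (S). Hence (2) gives
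$$2|R_s|\le\phi(r)-\phi(c+1)+\rho w_s+7ep\le(u_{s+1}-2)(t-\rho)+\rho w_s+7e\,u_{s+1}.$$
Combining this with (10), for small $\eta$ we get
$$2u_s\le1.01\,u_{s+1}-2+w_s .$$

Suppose $w_s\le0.8u_s$. Since $u_s\ge4$, it follows that
$$u_{s+1}\ge1.18\,u_s+1.98\ge u_s+2.7,\qquad w_{s+1}\le w_s+2.02\le0.8\,u_{s+1}.$$
By (11) and induction, $u_s\ge1.18^{\,s-s_0}$ for all $s_0\le s\le\eta t/2$. This contradicts $u_s\le t$.

### Step 5: the bound and its equality case

We now have $a_k\le g$ and $c_k\le g'$. By (P),
$$n=|A_k|+|C_k|\le\phi(g)+\phi(g')=n_t.$$
So equality holds throughout. By the equality case of (P), $A_k$ is a chain $V_1,\dots,V_g$ and $C_k$ is a chain $V_{g+1},\dots,V_t$, with the part sizes of $B_t$. Moreover, $V_g=N(q_k)\cap A_k$ and $V_{g+1}=N(q_{k-1})\cap C_k$.

The induced path $Q$ runs through consecutive parts. Call the parts containing $q_1,\dots,q_{d-1}$ *central*. On the central part containing $q_j$ we have $h=j$. An edge between $A_k$ and $C_k$ has ends with $h=k-1$ and $h=k$, so it meets no central part other than $V_g$ and $V_{g+1}$.

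Suppose such an edge meets a non-central part of $C_k$. Then $A_k$ and the non-central parts of $C_k$ form a connected set that contains $M\cup M'$ and is anticomplete to $V_{g+3}$. This contradicts (T). The same argument, with $V_{g-2}$, excludes the non-central parts of $A_k$.

Finally, suppose $u\in V_g$ and $u'\in V_{g+1}$ are non-adjacent. Take a path through $u$ and $q_k$ with one vertex in each part. Adding $u'$ gives an induced tree on $t+1$ vertices, which is impossible.

Hence $G=B_t$, contrary to our choice of $G$. This proves the first assertion of Theorem 1. The second follows because $\lceil2\sqrt n\,\rceil-1$ is the least $t$ with $n_t\ge n$, and $B_t$ has connected induced subgraphs of all smaller orders. ∎

## 8. Proof of Theorem 2

The upper bound is from [3]. Let $G$ be connected and $K_m$-free, and put $t=t(G)$ and $q=m-2\ge2$. Constants in this section may depend on $m$. We must show that $|G|=O(q^{t/2})$.

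For a connected proper subset $C$, let $a(C)=\min_v r(v,C)$. Fix $v$ attaining $r=a(C)$, let $L$ be the frontier, and call the components of $C-L$ the *children* of $C$. Every child $D$ has $a(D)\le r-1$. By Ramsey's theorem, $|L|\le(r+1)^{O(1)}$. Each vertex of $L$ is adjacent to fewer than $r$ children, so there are at most $(r+1)^{O(1)}$ children.

*At most $q$ children have $a(D)\ge r/2$.* No vertex of $L$ is adjacent to two of them. Choose a neighbour in $L$ for each. Two non-adjacent chosen vertices would give a rooted tree of value greater than $r$. So the chosen vertices form a clique together with $v$, which proves the claim.

Let $f(r)$ be the largest possible size of a set with $a(C)\le r$. Then $f(1)\le q$, and for $r\ge2$,
$$f(r)\le qf(r-1)+(r+1)^{O(1)}f(\lfloor r/2\rfloor).$$
Thus $\max_{j\le r}f(j)q^{-j}$ grows at step $r$ by a factor of at most $1+(r+1)^{O(1)}q^{-r/2}$. The product of these factors converges, so
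$$|C|=O(q^{a(C)}).\tag{12}$$

*Only $O(1)$ children of any set have $a(D)\ge t/3$.* Take a minimal $S\subseteq L$ containing a neighbour of each such child. Each vertex of $S$ has a private one among them, so $S$ has no independent triple. By Ramsey's theorem, $|S|=O(1)$. Each vertex of $S$ is adjacent to at most two such children, which proves the claim.

Start with $C_0=G-v$ for a non-cut vertex $v$. As long as $C_i$ has children, let $C_{i+1}$ be a child with largest $a$. By (J), every other child $D$ of $C_i$ satisfies
$$a(D)\le\min\{a(C_{i+1}),\ t-a(C_{i+1})\}.$$
The integers $a(C_i)$ strictly decrease. The frontiers and the other children partition $G-v$. So (12) gives
$$|G|\le t^{O(1)}q^{t/3}+O\Big(\sum_{j=0}^tq^{\min(j,\,t-j)}\Big)=O(q^{t/2}).\qquad∎$$
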